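\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Fr}{Fr}

\title{Small homotopies by radial projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conner, Meilstrup, Repov\v s, Zastrow and \v Zeljko gave two Peano continua in $\R^3$ which establish the following.
\begin{itemize}
\item An essential loop can be a uniform limit of nulhomotopic loops, even if all small nulhomotopic loops bound small disks.
\item The properties \emph{homotopically Hausdorff}, \emph{strongly homotopically Hausdorff} and \emph{shape injective} are all different.
\end{itemize}
We give a short proof for the same two spaces. It rests on one elementary lemma, which also shows that attaching arcs makes no essential loop nulhomotopic.
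\end{abstract}

\maketitle

\section{Introduction}

A convergent sequence of nulhomotopic loops need not have a convergent sequence of nulhomotopies, and its limit may be essential. One might hope to exclude this by controlling the nulhomotopies of small loops.

\begin{question}\label{q1}
Suppose that every small nulhomotopic loop in $X$ bounds a small disk. Must a uniform limit of nulhomotopic loops in $X$ be nulhomotopic?
\end{question}

A companion question concerns the separation properties recalled in Section~\ref{defs}.

\begin{question}\label{q2}
Must a homotopically Hausdorff, or even a strongly homotopically Hausdorff, Peano continuum be shape injective?
\end{question}

Both answers are negative. The counterexamples $A$ and $B$ of \cite{CMRZZ} come from revolving the topologist's sine curve about two different axes and attaching arcs.

\begin{main}[\cite{CMRZZ}]
The spaces $A$ and $B$ are Peano continua in $\R^3$ with the following properties.
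\begin{enumerate}
\item Neither is shape injective.
\item $A$ is homotopically Hausdorff but not strongly so, and $B$ is strongly homotopically Hausdorff.
\item In either space, for each $\varepsilon>0$ there is $\delta>0$ such that every nulhomotopic loop of diameter less than $\delta$ has a nulhomotopy of diameter less than $\varepsilon$. Nevertheless, some essential loop in $B$ is a uniform limit of nulhomotopic loops.
\end{enumerate}
\end{main}

The purpose of this article is to give a simpler proof. The difficulty is to shrink a homotopy whose boundary is small. A small sphere can cut the surface of revolution in infinitely many circles, but the boundary of a small rectangle cuts the sine curve in a countable set of points. So we work with the radial projection of the homotopy. Where it leaves the rectangle, it can simply be replaced by constants (Lemma~\ref{flat}). All that remains is to choose an angular coordinate. For $B$ the Tietze theorem provides one, and for $A$ the same lemma does.

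That lemma also gives the negative answer, again due to \cite{CMRZZ}, to a third question; see Lemma~\ref{arcs}.

\begin{question}
Can an essential loop become nulhomotopic when arcs are attached to the space?
\end{question}

\subsection{Historical perspective}
For the homotopically Hausdorff property see \cite{CC}. An example built from the sine curve which has this property but is not shape injective appears in \cite{FZ}.

The proof in \cite{CMRZZ} first modifies a homotopy along the limit set of the sine curve. It then surrounds each component of the preimage of each of the circles above by a Jordan curve, applies the Schoenflies theorem, and makes infinitely many replacements under diameter control. This is done once for $A$ and once for $B$. None of these steps is needed here. The two spaces are studied further in \cite{FRVZ}, which quotes \cite{CMRZZ} for the strong property of $B$. Brazas and Fischer \cite{BF} give another strongly homotopically Hausdorff space that is not shape injective. Their space is not a Peano continuum, and their proof uses the structure of the Hawaiian earring group and the theory of reduced paths.

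Two of our ingredients come from \cite{CMRZZ}: stacking small homotopies to form a nulhomotopy (Lemmas 4.1 and 4.2 there), and using unicoherence to make a map constant on complementary domains (Lemma 4.3 there). Related ways of cutting off a map occur in \cite{CCZ}, and the retractions of tree-graded spaces in \cite{BK} satisfy an analogue of Lemma~\ref{flat}(c). What is added here is a form of the cutting lemma that applies to the radial projection, and the separate recovery of the angle. No result of these papers is assumed.

\section{Definitions}\label{defs}

Spaces are Hausdorff, maps are continuous, and a \emph{continuum} is a nonempty compact connected space. We write $\Fr$ for the frontier. Let $D$ be the closed unit disk, with boundary circle $S^1$, let $E$ be the concentric closed disk of radius $1/2$, and let $P=\overline{D\setminus E}$. Nulhomotopies are maps on $D$, and free homotopies are maps on the annulus $P$. Frontiers of subsets of $D$ are taken in $D$. The \emph{holes} of a continuum $K\subset D$ are the components of $D\setminus K$.

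A space $X$ is \emph{homotopically Hausdorff} if, for every $x_0\in X$, no essential loop based at $x_0$ can be homotoped rel $x_0$ into every neighborhood of $x_0$. It is \emph{strongly homotopically Hausdorff} if, for every $x_0$, no essential loop can be freely homotoped into every neighborhood of $x_0$. As in \cite{CMRZZ}, a compact set $X\subset\R^3$ is \emph{shape injective} if each essential loop in $X$ stays essential in some neighborhood of $X$ in $\R^3$. Each of these properties implies the one before it. For the last implication, note that every neighborhood of $X$ contains a ball about $x_0$.

Besides basic point-set topology we use the Tietze extension theorem and the \emph{unicoherence} of the disk: two continua whose union is $D$ have connected intersection \cite[\S57]{K}.

\section{Examples}

Identify $\R^3$ with $\mathbb C\times\R$ and let $H=[0,\infty)\times\R$. The \emph{radial projection} $\rho\colon\R^3\to H$ is $\rho(w,z)=(|w|,z)$. Off the axis $w=0$, the \emph{direction} is $\phi(w,z)=w/|w|\in S^1$. Conversely, $m=(r,z)\in H$ and $\theta\in S^1$ determine the point $[m,\theta]=(r\theta,z)$.

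We describe both examples at once, writing $X$ for either. Fix $r_0>0$. For $A$, let $T\subset H$ be the closure of $\{(r,\sin(1/r)):0<r\le r_0\}$. For $B$, let $T$ be the mirror image of this set under $r\mapsto r_0-r$. Put $Z=\rho^{-1}(T)$. Like $T$, the continuum $Z$ has two path components: the \emph{surface} $S$ swept out by the graph, and the \emph{limit set} $L$ swept out by the limit segment. In $A$, the set $L$ is an arc on the axis and $S$ misses the axis. In $B$, the set $L$ is a cylinder about the axis and $S$ is an open disk.

To obtain $X$, add to $Z$ a sequence of horizontal radial segments with lengths tending to $0$, no two on the same ray. Each starts on $L$ and ends on $S$, and the starting points are dense in $L$. Any such choice will do. The components of $\Gamma=X\setminus Z$ are the connecting arcs of \cite{CMRZZ}.

\begin{lem}\label{peano}
$X$ is a Peano continuum, $\Gamma$ is a union of open arcs which are open in $X$, and every point outside $L$ has arbitrarily small contractible neighborhoods.
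\end{lem}

\begin{proof}
The segments form a null sequence and meet the continuum $Z$, so $X$ is a continuum. A point outside $L$ has a neighborhood meeting only finitely many segments. Near such a point, $X$ is an open arc if the point is in $\Gamma$, and otherwise a disk with finitely many arcs attached at the point.

It remains to join points near $x_0\in L$ to $x_0$ by small paths. Fix a segment $\sigma$ starting close to $x_0$. From a point of $S$ sufficiently near $x_0$, follow a monotone branch of the sine curve to the height of $\sigma$, and then rotate onto $\sigma$ the short way. From a point of any segment, follow that segment back to $L$. From a point of $L$, move to $x_0$ within $L$.
\end{proof}

The next two proofs use the lemmas of Section~\ref{lemmas}, which do not depend on the present section.

\begin{thm}\label{negative}
Neither $A$ nor $B$ is shape injective. Moreover, $A$ is not strongly homotopically Hausdorff, and $B$ contains an essential uniform limit of nulhomotopic loops.
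\end{thm}

\begin{proof}
Let $b$ be a circle of revolution at height $0$, lying in $S$ for $A$ and in $L$ for $B$. It winds around the axis, which its path component in $Z$ misses. So $b$ is essential in $Z$, and by Lemma~\ref{arcs} it is essential in $X$. Let $b_1,b_2,\dots$ be the circles of revolution in $S$ at height $0$, in order of approach to $L$.

In $A$, the $b_n$ are freely homotopic to $b$ and shrink to the origin. So $A$ is not strongly homotopically Hausdorff, and hence not shape injective.

In $B$, the $b_n$ are nulhomotopic in the disk $S$ and converge uniformly to $b$. Any neighborhood of $B$ contains the straight-line homotopy from $b$ to some $b_n$, so $b$ is nulhomotopic in it.
\end{proof}

For $x_0\in L$ and $0<\varepsilon<\min(r_0,1)$, let $R$ be the rectangle of points of $H$ whose coordinates both differ from those of $\rho(x_0)$ by at most $\varepsilon$. Let $\Phi=S^1$ for $A$. For $B$, let $\Phi\subset S^1$ be the closed arc of length $2\varepsilon$ centered at $\phi(x_0)$. The \emph{boxes}
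\[
U=X\cap\{[m,\theta]:m\in R,\ \theta\in\Phi\}
\]
form a basis of closed neighborhoods of $x_0$.

\begin{prop}\label{box}
Let $U$ be a box in $X$.
\begin{enumerate}
\item A loop in $U$ which is nulhomotopic in $X$ is nulhomotopic in $U$.
\item For $X=B$, two loops in $U$ which are essential and freely homotopic in $B$ are freely homotopic in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be the given nulhomotopy or free homotopy. Lemma~\ref{arcs}, applied to the open arcs making up $\Gamma\setminus U$, allows us to assume that $f$ takes values in $Z\cup U$. Then $u=\rho f$ takes values in $T\cup R$. In case (2), extend $u$ over $E$ with values in the convex set $R$.

In the space $T\cup R$, the common frontier of $R$ and its complement lies in $T$ and on the frontier of $R$ in $H$. It is countable, because a horizontal line meets $T$ in a countable set, and a vertical line not containing the limit segment meets $T$ at most once. So Lemma~\ref{flat} applies to $u$ and the component $K$ of $u^{-1}(R)$ containing $S^1$. It gives a map
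\[
\bar u\colon D\to R,\qquad \bar u=u\text{ on }K,\qquad \bar u(D\setminus K)\subset T,
\]
which is constant on the closure of each hole of $K$. We lift $\bar u$ to a map $g$ by choosing directions.

\smallskip
\emph{The space $B$.} By the Tietze theorem, the restriction of $\phi f$ to $f^{-1}(U)$ extends to a map $\theta$ from $D$ to the arc $\Phi$. Put
\[
g=[\bar u,\theta]\colon D\to\R^3 .
\]
On $K\cap f^{-1}(U)$ we have $g=f$. On $K\cap f^{-1}(Z)$ and on $D\setminus K$, the map $\bar u$ takes values in $T\cap R$, so $g$ takes values in $U$. In case (1) these three sets cover $D$, and $g$ is the required nulhomotopy.

In case (2), the connected set $E\subset u^{-1}(R)$ either lies in $K$ or misses $K$. If it missed $K$, the three sets would again cover $D$, and $g$ would contract an essential loop in $B$. So $E\subset K$. The three sets cover $P$, both boundary circles of $P$ lie in $K\cap f^{-1}(U)$, and $g|_P$ is the required homotopy.

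\smallskip
\emph{The space $A$.} Here $U=A\cap\rho^{-1}(R)$, so $f(K)\subset U$. Set $g=f$ on $K$. Let $W$ be a hole of $K$, and let $m\in T\cap R$ be the value of $\bar u$ on $\overline W$. If $m$ is on the axis, send $W$ to the point $\rho^{-1}(m)$. Otherwise $f$ maps the continuum $\Fr W$ into the circle $\rho^{-1}(m)\subset S$. Apply Lemma~\ref{flat} to $f$ and the component of $f^{-1}(Z)$ containing $\Fr W$, obtaining $f_W\colon D\to Z$. The image of $f_W$ is path connected and meets $S$, so it lies in $S$ and misses the axis. Set
\[
g=[m,\phi f_W]\quad\text{on }W.
\]

Now $g(D)\subset U$, $\rho g=\bar u$, and $g$ is continuous on every hole. Since $\rho g$ is continuous, $g$ is also continuous at every point that it sends to the axis. Finally, let $p\in K$ with $f(p)$ off the axis, and let $N$ be any convex neighborhood of $p$ such that $f(N)$ misses the axis. If $N$ meets a hole $W$, it meets $\Fr W$. So $f_W$ is defined, and $f_W(N)\subset f(N)$ by Lemma~\ref{flat}(c). Hence $\phi g(N)\subset\phi f(N)$. Thus $\phi g$, and with it $g$, is continuous at $p$.
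\end{proof}

\begin{thm}\label{positive}
In both $A$ and $B$, small nulhomotopic loops have small nulhomotopies, in the sense of the Main Theorem. The space $A$ is homotopically Hausdorff, and $B$ is strongly homotopically Hausdorff.
\end{thm}

\begin{proof}
Given $\varepsilon>0$, cover $X$ by the interiors of boxes and of contractible sets, all of diameter less than $\varepsilon$. By Proposition~\ref{box}(1), a Lebesgue number of this cover serves as $\delta$.

The Hausdorff properties are clear at points with a contractible neighborhood. So let $x_0\in L$, and let $U_1\supset U_2\supset\cdots$ be boxes shrinking to $x_0$. Suppose that an essential loop is homotopic to a loop $\gamma_n$ in $U_n$ for every $n$, rel $x_0$ in the case of $A$ and freely in the case of $B$. Then $\gamma_n$ and $\gamma_{n+1}$ are homotopic within $U_n$. For $A$ this is Proposition~\ref{box}(1) applied to $\gamma_n\gamma_{n+1}^{-1}$, and for $B$ it is Proposition~\ref{box}(2). Place the $n$th homotopy on the annulus $1/(n+1)\le|p|\le1/n$, and send $0$ to $x_0$. The result is a nulhomotopy of $\gamma_1$, a contradiction.
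\end{proof}

Lemma~\ref{peano} and Theorems~\ref{negative} and~\ref{positive} together give the Main Theorem.

\section{Technical Lemmas}\label{lemmas}

The first lemma keeps a map of the disk on one continuum and makes it constant on each hole.

\begin{lem}\label{flat}
Let $Y$ be a closed subset of a space $X$, and suppose that $X\setminus Y$ is a union of open sets with countable frontiers. Let $f\colon D\to X$ be a map and $K$ a component of $f^{-1}(Y)$. Then there is a map $\bar f\colon D\to Y$ such that:
\begin{enumerate}
\item[(a)] $\bar f=f$ on $K$;
\item[(b)] for each hole $W$ of $K$, the set $\Fr W$ is a continuum in $K$, and $\bar f(\overline W)$ is a single point of $\Fr Y$;
\item[(c)] $\bar f(N)\subset f(N)$ for every connected set $N\subset D$ which meets $K$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with a standard observation.

\smallskip
$(*)$ \emph{If $C$ is a component of a closed set $F\subset D$ and $W$ is a hole of $C$, then $\Fr W$ is a continuum in $C\cap\Fr F$.}
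\smallskip

Indeed, each hole is open and has nonempty frontier contained in $C$. So $D\setminus W$, the union of $C$ and the closures of the other holes, is a continuum. By unicoherence, $\Fr W=\overline W\cap(D\setminus W)$ is connected. A point of $C$ interior to $F$ is interior to $C$, so it is not in $\Fr W$.

Choose countably many of the given open sets, $O_1,O_2,\dots$, whose preimages cover $D\setminus f^{-1}(Y)$. Let $K_n$ be the component of $D\setminus f^{-1}(O_1\cup\dots\cup O_n)$ containing $K$. The continua $K_n$ decrease, and their intersection is a continuum in $f^{-1}(Y)$, so it equals $K$. By $(*)$, $f$ sends the frontier of any hole of $K_n$ onto a continuum in the countable set $\Fr O_1\cup\dots\cup\Fr O_n$, that is, to a single point.

Let $W$ be a hole of $K$, and let $N,N'$ be convex neighborhoods of points $a,a'\in\Fr W$. Join $N$ to $N'$ by a path in $W$. For large $n$ this path misses $K_n$, so it lies in a hole $W_n$ of $K_n$. Each of $N,N'$ meets both $W_n$ and $K_n$, and therefore meets $\Fr W_n$. Hence $f(N)$ meets $f(N')$. Since $N,N'$ can be arbitrarily small, $f(a)=f(a')$. So $f$ is constant on $\Fr W$, and by $(*)$ its value there lies in $\Fr Y$.

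Let $\bar f$ take this value on $W$, and let $\bar f=f$ on $K$. Then (a) and (b) hold. A connected set meeting both $K$ and $W$ meets $\Fr W$, which gives (c). Continuity is clear on the holes, and at points of $K$ it follows from (c) applied to convex neighborhoods.
\end{proof}

\begin{lem}\label{arcs}
Let $\Xi$ be a union of open subsets of a space $X$, each homeomorphic to $\R$, and put $Y=X\setminus\Xi$.
\begin{enumerate}
\item A loop in $Y$ which is nulhomotopic in $X$ is nulhomotopic in $Y$.
\item Two loops in $Y$ which are essential and freely homotopic in $X$ are freely homotopic in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounded open intervals in the copies of $\R$ cover $\Xi$. As $X$ is Hausdorff, each has a two-point frontier in $X$. So Lemma~\ref{flat} applies, and (1) follows by taking $K\supset S^1$.

For (2), attach a disk to $X$ along the inner loop of the homotopy, forming Hausdorff spaces $X'\supset Y'$ with $X'\setminus Y'=\Xi$. The homotopy on $P$ and the new disk on $E$ define a map $f\colon D\to X'$. Apply Lemma~\ref{flat} to the component $K$ of $f^{-1}(Y')$ containing $S^1$. If $E$ missed $K$, then $\bar f(D)=f(K)\subset X$, and the outer loop would be nulhomotopic in $X$. So $E\subset K$, and $\bar f|_P$ is a homotopy between the two loops. By (c), it takes values in $f(P)\cap Y'\subset Y$.
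\end{proof}

\begin{rem}
The Hausdorff assumption is implicit in \cite[Lemma 4.3]{CMRZZ} and cannot be dropped. Give $S^1\sqcup\R$ the topology consisting of the open subsets of $\R$ and the sets $O\cup\R$ with $O$ open in $S^1$. Then $\R$ is an open arc, and sending the interior of $D$ to $0\in\R$ extends the identity of $S^1$ continuously over $D$.
\end{rem}

\end{document}
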